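\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The endpoint loss in codimension two]{The endpoint loss for restrictions of eigenfunctions to submanifolds of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the $L^2$ norm of a Laplace--Beltrami eigenfunction of frequency $\lambda$ on any smooth submanifold of codimension two by $\lambda^{1/2}(\log(1+N))^{1/2}$, where $N$ measures the variations of the second fundamental form that are larger than $\lambda^{-1/2}$. It follows that there is no logarithmic loss for submanifolds of finite type, and hence for generic ones. We also find the exact loss in the Denjoy--Carleman classes. It disappears if and only if the class is quasianalytic, and it is $(\log\log\lambda)^{1/2}$ in every non-analytic Gevrey class. The bounds are attained on the sphere in every dimension.

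\medskip\noindent
\textsc{R\'esum\'e.} Nous majorons la norme $L^2$ d'une fonction propre du laplacien sur une sous-vari\'et\'e de codimension deux \`a l'aide des variations de la seconde forme fondamentale. La perte logarithmique dispara\^{\i}t dans le cas g\'en\'erique et dans le cas quasi-analytique. Nous en d\'eterminons la taille exacte dans les autres classes de Denjoy--Carleman.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $d\ge3$, and $\Sigma\subset M$ is a smooth closed embedded submanifold of dimension $k=d-2$. We write $\varphi_\lambda$ for a solution of $-\Delta\varphi_\lambda=\lambda^2\varphi_\lambda$ with $\lambda\ge3$. Burq, G\'erard and Tzvetkov \cite{BGT} measured the concentration of $\varphi_\lambda$ by the $L^p$ norms of its restrictions to submanifolds. Their estimates \cite[Theorem 3]{BGT} are sharp on the sphere, apart from a logarithm at two endpoints. Hu \cite{Hu} removed the one that concerns hypersurfaces. The other one is
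\begin{equation}\label{bgt}
\|\varphi_\lambda\|_{L^2(\Sigma)}\le C\lambda^{1/2}(\log\lambda)^{1/2}\|\varphi_\lambda\|_{L^2(M)},
\end{equation}
while zonal harmonics only grow like $\lambda^{1/2}$. Wang and Zhang \cite{WZ26} recently proved that the loss in \eqref{bgt} is $o((\log\lambda)^{1/2})$ for each $\Sigma$, that no better rate holds for all smooth $\Sigma$, and that there is no loss when $M$, $g$ and $\Sigma$ are analytic. In this paper we bound the loss by a geometric quantity, and we use it to find the exact loss in the classes that lie between analytic and smooth.

Let $x\in\Sigma$ and let $v\in T_x\Sigma$ be a unit vector. Near $x$, the intersection of $\Sigma$ with $\exp_x(\R v\oplus(T_x\Sigma)^\perp)$ is a curve tangent to $v$, called a \emph{normal section}. We denote it by $c(r)$, where $r$ is the signed distance to $x$ in $M$. Fix any $r_0>0$ so small that $c$ is defined and smooth in $(x,v,r)$ for $|r|\le r_0$. Set
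\[
\kappa(r)=\II\big(\dot c(r),\dot c(r)\big),
\]
where $\II$ is the second fundamental form of $\Sigma$, and let $\kappa'$ be the derivative of $\kappa$ for the normal connection. We define $N(\lambda)$ as the least integer $N$ such that, for each normal section, there is a nonempty set $Z\subset\R$ of at most $N$ points with
\begin{equation}\label{defN}
\dist(r,Z)\,|\kappa'(r)|\le N\big(|\kappa(r)|+\lambda^{-1/2}\big),\qquad |r|\le r_0 .
\end{equation}
This number is always finite. It plays the role of a degree: a scalar polynomial of degree $N$ satisfies \eqref{defN}, with $Z$ the set of real parts of its roots.

\begin{theorem}\label{th1}
There is a constant $C=C(M,g,\Sigma,r_0)$ such that every $\varphi_\lambda$ satisfies
\begin{equation}\label{main}
\|\varphi_\lambda\|_{L^2(\Sigma)}\le C\lambda^{1/2}\big(\log(1+N(\lambda))\big)^{1/2}\|\varphi_\lambda\|_{L^2(M)} .
\end{equation}
The dependence on $N$ is optimal: in the round sphere $\Sp^d$ there are a submanifold $\Sigma$ and a sequence of eigenfunctions along which $N(\lambda)\to\infty$ and the two sides of \eqref{main} are comparable.
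\end{theorem}

One always has $N(\lambda)\le C_q\lambda^{1/q}$ for every $q$, so \eqref{main} contains both \eqref{bgt} and its little-o improvement. Our second result shows that a loss is exceptional. We say that $\Sigma$ has \emph{finite type} if no geodesic of $M$ is tangent to it to infinite order.

\begin{theorem}\label{th2}
If $\Sigma$ has finite type, then
\begin{equation}\label{logfree}
\|\varphi_\lambda\|_{L^2(\Sigma)}\le C\lambda^{1/2}\|\varphi_\lambda\|_{L^2(M)} .
\end{equation}
For every smooth metric $g$, this applies to a set of embeddings of $\Sigma$ in $M$ that is open and dense in the $C^\infty$ topology.
\end{theorem}

We now drop all conditions on the contact with geodesics. Let $A=(A_q)_{q\ge0}$ be a sequence such that $A_0=1$, $A_q/q!$ is nondecreasing and log-convex, and $A_{q+1}\le C^{q+1}A_q$. A function belongs to the Denjoy--Carleman class $C^A$ if, locally, $|\partial^\alpha f|\le C^{|\alpha|+1}A_{|\alpha|}$ for all $\alpha$. The class is quasianalytic exactly when $\sum A_q/A_{q+1}=\infty$. Put
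\[
L_A(\lambda)=\min_{q\ge1}\frac{\log(\lambda A_q)}q .
\]

\begin{theorem}\label{th3}
Suppose that $M$, $g$ and $\Sigma$ are of class $C^A$.
\begin{enumerate}
\item If $C^A$ is quasianalytic, then \eqref{logfree} holds.
\item If $C^A$ is not quasianalytic, then
\begin{equation}\label{DC}
\|\varphi_\lambda\|_{L^2(\Sigma)}\le C\lambda^{1/2}L_A(\lambda)^{1/2}\|\varphi_\lambda\|_{L^2(M)} .
\end{equation}
For each such class and each $d\ge3$, there are a submanifold $\Sigma\subset\Sp^d$ of class $C^A$ and eigenfunctions of the round sphere, with $\lambda\to\infty$, for which the two sides of \eqref{DC} are comparable.
\end{enumerate}
\end{theorem}

Since $A_q\ge(q/e)^q$, we have $L_A(\lambda)\ge\log\log\lambda$. Therefore \eqref{logfree} holds throughout a class \emph{if and only if} the class is quasianalytic, and no class has a worst loss strictly between $1$ and $(\log\log\lambda)^{1/2}$. For the Gevrey classes $A_q=(q!)^s$, $s>1$, the optimal bound is
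\[
\lambda^{1/2}(\log\log\lambda)^{1/2}.
\]
For $A_q=q!\,e^{q^a}$, $1<a\le2$, it is $\lambda^{1/2}(\log\lambda)^{\frac12-\frac1{2a}}$.

\begin{remark}
We prove the upper bounds for all functions whose spectrum for $\sqrt{-\Delta}$ lies in $[\lambda,\lambda+1]$. The proof is local, so it also applies to compact pieces of submanifolds.
\end{remark}

Estimate \eqref{logfree} was first obtained by Chen and Sogge \cite{CS} for geodesics in dimension three. Wang and Zhang proved it for totally geodesic submanifolds and for curves of finite type in dimension three \cite{WZ21}, and then in the analytic case \cite{WZ26}. Theorem \ref{th2} is thus new for $d\ge4$. The logarithm of a degree appears in the sharp bound of Parissis \cite{Pa} for the scalar Stein--Wainger integral. Zhang and Zhu \cite{ZZ}, motivated by the restriction problem, determined the growth of that scalar integral in Denjoy--Carleman classes. Theorem \ref{th3} answers the corresponding question for eigenfunctions.

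The closest work is \cite{WZ26}, with which we share two ideas. The first is the reduction to a singular Radon transform by means of Gaussian wave packets, which rests on \cite{CF,Ta04}. The second is the use of lacunary curves on $\Sp^3$ for lower bounds, inspired by Montgomery-Smith \cite{MS}. In \cite{WZ26} the Radon transform is estimated by a theorem of Stein and Street \cite{SS} for analytic maps. Here we estimate it directly, which gives the dependence on $N$. We work with traces of waves, as in Tataru \cite{Ta98}; the curves of integration then lie above the normal sections. We attach two scales to each point of phase space, and we show that the other scales contribute geometrically decaying terms, once they are $C\log(1+N)$ dyadic steps away.

Our lower bounds concern the worst submanifold of a class. We do not obtain a quantity that is equivalent to the best constant for each individual smooth $\Sigma$. In particular, we do not claim that an unbounded $N(\lambda)$ always produces a loss.

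Section \ref{s2} describes the wave group restricted to $\Sigma$. Estimate \eqref{main} is proved in Section \ref{s3}. In Section \ref{s4} we bound $N(\lambda)$ and deduce \eqref{logfree} and \eqref{DC}. The examples on spheres are built in Section \ref{s5}.

\section{The restricted wave group in phase space}\label{s2}

Let $P=\sqrt{-\Delta}$ and $h=1/\lambda$. We may assume that $h$ is small. The symbol $\|\cdot\|$ denotes an $L^2$ norm or an $L^2$ operator norm. Implicit constants never depend on $h$ or on $N=N(\lambda)$.

\subsection{Dyadic decomposition in time}
Take Fermi coordinates $x=(y,z)\in\R^k\times\R^2$, associated with an orthonormal frame of the normal bundle, so that $\Sigma=\{z=0\}$. Let $\xi=(\eta,\zeta)$ be the dual variables and $p=|\xi|_g$. On $\Sigma$ we have
\[
p(y,0,\eta,\zeta)=\big(p_0(y,\eta)^2+|\zeta|^2\big)^{1/2},
\]
where $p_0$ is the norm on $T^*\Sigma$. By a partition of unity, it is enough to estimate $\psi u|_\Sigma$ in $L^2(dy)$, where $\psi\in C_0^\infty(\R^k)$ is real and $u$ has spectrum in $[\lambda,\lambda+1]$. Let $\sigma\in C_0^\infty((\frac12,2))$ be real and equal to $1$ near $1$. Put
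\[
\mathcal E_tv=\psi\,\big(e^{-itP}\sigma(hP)v\big)\big|_\Sigma,\qquad E_{t-s}=\mathcal E_t\mathcal E_s^*,
\]
so that $E_{-r}=E_r^*$.

Let $n_0$ be a large fixed integer and $I=[-2^{-n_0-1},2^{-n_0-1}]$. Choose a Schwartz function $\sigma_0$ without zeros on $[0,1]$, whose Fourier transform is supported in $I$. Then $u=\sigma_0(P-\lambda)\sigma(hP)v$ with $\|v\|\lesssim\|u\|$, and Fourier inversion gives
\begin{equation}\label{wave}
\|\psi u|_\Sigma\|^2\lesssim\int_I\|\mathcal E_tv\|^2\,dt .
\end{equation}
By the $TT^*$ argument, the right side is at most $\|v\|^2$ times the norm, on $L^2(I\times\R^k)$, of the operator with kernel $E_{t-s}$.

Let $S(r,x,\xi)$ solve $\partial_rS+p(x,\partial_xS)=0$, $S(0,x,\xi)=x\cdot\xi$. Write
\[
S(r,y,0,\eta,\zeta)=y\cdot\eta-r\,s(r,y,\eta,\zeta),\qquad s=p(y,0,\eta,\zeta)+O(r).
\]
For $\eta\ne0$ and $r$ small, $s$ has a unique critical point in $\zeta$ near $0$. It is $O(r)$, and the Hessian there is positive definite. Let $q(r,y,\eta)$ be the critical value and set $\Phi=y\cdot\eta-rq$. This phase is homogeneous of degree one in $\eta$, and $q(0,\cdot)=p_0$.

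\begin{lemma}\label{param}
There is $b\in C_0^\infty(\R^k\times(\R^k\setminus0))$ such that the operators
\begin{equation}\label{Vr}
V_rf(y)=(2\pi h)^{-k}\iint e^{i(\Phi(r,y,\eta)-y'\cdot\eta)/h}\,b(y,\eta)f(y')\,dy'\,d\eta
\end{equation}
satisfy $\|hE_r-(ir)^{-1}V_r\|\lesssim1+h/r^2$ for $h\le|r|\ll1$. Also $\|E_r\|\lesssim h^{-2}$ for $|r|\ll1$.
\end{lemma}

\begin{proof}
By the usual parametrix \cite[Chapter 10]{Zw}, the kernel of $E_r$ is, up to $O(h^\infty)$,
\[
(2\pi h)^{-k-2}\iint e^{i((y-y')\cdot\eta-rs)/h}\,a(r,y,\eta,\zeta;h)\,d\eta\,d\zeta ,
\]
where $a$ is a classical symbol supported in a compact subset of $\{\xi\ne0\}$. Operators of the form \eqref{Vr}, with phase $\Phi$ or $y\cdot\eta-rs$ and with an amplitude bounded in $C_0^\infty$, are uniformly bounded on $L^2$, because the mixed Hessian is close to the identity \cite[Chapter IX, \S1]{St}. This gives the second assertion.

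For the first one, integrate in $\zeta$, with $r/h$ as large parameter. Away from $\zeta=0$ the phase is not stationary and we gain $(h/r)^2$. Near $\zeta=0$, $|\eta|$ is bounded below, and stationary phase in two variables gives
\[
e^{-irq/h}\,\frac h{ir}\,\big((2\pi)^2b(y,\eta)+O(|r|+h/|r|)\big).
\]
The function $b$ is the same for both signs of $r$, and the error is estimated with all its derivatives in $(y,\eta)$. The lemma follows.
\end{proof}

Let $\vartheta$ be a smooth, real, even function supported in $\frac12\le|r|\le2$, with $\sum_{n}\vartheta(2^nr)=1$ for $r\ne0$. Define $n_1$ by $2h\le2^{-n_1}<4h$, and set
\[
T_nf(t)=\int\vartheta(2^nr)\,hE_rf(t-r)\,dr,\qquad n_0\le n\le n_1 .
\]
These operators are self-adjoint on $L^2(\R\times\R^k)$. The times $|r|\le4h$ contribute $O(h^{-1})$ to the norm of the operator with kernel $E_{t-s}$. Hence \eqref{main} follows from \eqref{wave} and
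\begin{equation}\label{goal}
\Big\|\sum_{n=n_0}^{n_1}T_n\Big\|\lesssim\log(1+N).
\end{equation}

\subsection{The geometry of chords}
We write $\rho=(y,\eta)$ for points of $T^*\Sigma$. Let $\chi_r$ be the canonical transformation generated by $\Phi$, that is, $\chi_r(\partial_\eta\Phi,\eta)=(y,\partial_y\Phi)$. Since $S$ generates the flow of $p$, and $\partial_\zeta S=0$ at the critical point, the relation $\chi_r(y^*,\eta^*)=(y,\eta)$ means that
\begin{equation}\label{chord}
\exp(rH_p)(y^*,0,\eta^*,\zeta^*)=(y,0,\eta,\zeta)
\end{equation}
for some $\zeta^*,\zeta=O(r)$. So $\chi_r$ follows a geodesic of $M$ of length $|r|$ with both ends on $\Sigma$. We view the final normal momentum as a smooth function $\zeta(r,\cdot)$ of the \emph{final} point $(y,\eta)$. It vanishes at $r=0$, so
\begin{equation}\label{zsmall}
|\zeta|+|\nabla_\rho\zeta|\lesssim|r|.
\end{equation}
We set $\zeta_\rho(r)=\zeta(r,\chi_r\rho)$. Let $X$ be the Hamilton field of $p_0$ and $\Gamma_t$ its flow, which is the geodesic flow of $\Sigma$. Finally, let
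\[
F(y,\eta)=-\partial_zp(y,0,\eta,0)=-\II(\eta^\sharp,\eta^\sharp)/p_0\in\R^2 .
\]

\begin{lemma}\label{geo}
The following hold for small $r$, locally uniformly in $\rho\in T^*\Sigma\setminus0$.
\begin{enumerate}
\item[(i)] The curve $r\mapsto\chi_r\rho$ is a trajectory of the Hamiltonian $p_0+e_r$, where
\[
e_r=(p_0^2+|\zeta(r,\cdot)|^2)^{1/2}-p_0 .
\]
We have $|\nabla e_r|\lesssim|r||\zeta|$, and therefore $\frac d{dr}\chi_r\rho=X(\chi_r\rho)+O(|r||\zeta_\rho|)$.
\item[(ii)] We have
\begin{align}
\dot\zeta_\rho&=F(\chi_r\rho)-\zeta_\rho/r+O(|\zeta_\rho|),\label{ode}\\
(\partial_r+X)\zeta&=F-\zeta/r+O(|\zeta|).\label{pde}
\end{align}
\item[(iii)] The projection of $r\mapsto\chi_r\rho$ to $\Sigma$ is a normal section. Along it,
\[
F=-p_0\kappa+O(|\zeta_\rho|),\qquad|XF|\lesssim|\kappa'|+|F|+|\zeta_\rho| .
\]
\item[(iv)] If $f=\sup_{|t|\le|r|}|F(\Gamma_t\rho)|$, then $|\zeta_\rho(r)|\lesssim|r|f$ and $|\chi_r\rho-\Gamma_r\rho|\lesssim|r|^3f$.
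\end{enumerate}
\end{lemma}

\begin{proof}
At the critical point, $\partial_r\Phi=\partial_rS=-(p_0+e_r)(y,\partial_y\Phi)$. This is the Hamilton--Jacobi equation of $p_0+e_r$. Together with \eqref{zsmall}, it gives (i).

Differentiate \eqref{chord} in $r$, keeping $\rho=(y^*,\eta^*)$ fixed. The Jacobian matrices of the final $z$ and $\zeta$ with respect to $\zeta^*$ are $\frac rp(\mathrm{Id}+O(r))$ and $\mathrm{Id}+O(r)$. The $z$ component reads $0=\zeta_\rho/p+\frac rp(\mathrm{Id}+O(r))\dot\zeta^*$, so
\begin{equation}\label{zstar}
\dot\zeta^*=-(\mathrm{Id}+O(r))\,\zeta_\rho/r .
\end{equation}
The $\zeta$ component reads $\dot\zeta_\rho=-\partial_zp+(\mathrm{Id}+O(r))\dot\zeta^*$, and $-\partial_zp=F+O(|\zeta_\rho|)$. This proves \eqref{ode}. Then \eqref{pde} follows from (i) and \eqref{zsmall}.

The initial velocity of the geodesic \eqref{chord} is a unit vector whose tangential part is a positive multiple of $(\eta^*)^\sharp$. So $y(r)$ is a normal section, with the parameter chosen in the introduction. By (i), $\dot y=\eta^\sharp/p_0+\partial_\eta e_r$. It follows that
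\[
F(\chi_r\rho)=-p_0\kappa(r)+B(r,\chi_r\rho)\zeta_\rho(r),
\]
where $B$ is a smooth matrix and $B=O(r)$. Differentiate this identity, and use (i) and $|r\dot\zeta_\rho|\lesssim|F|+|\zeta_\rho|$. This gives (iii).

For (iv), let $D=\sup_{|t|\le|r|}|\chi_t\rho-\Gamma_t\rho|$. Equation \eqref{ode} says that $\frac d{dr}(r\zeta_\rho)=rF+O(|r\zeta_\rho|)$. Hence $|\zeta_\rho(t)|\lesssim|t|(f+D)$ for $|t|\le|r|$. By (i) and Gronwall's lemma, $D\lesssim|r|^3(f+D)$, which proves (iv).
\end{proof}

From now on we multiply $q$, $p_0$, $F$ and $\zeta$ by a cutoff in $\rho$ that equals $1$ on a neighborhood of $\supp b$. Then $\chi_r$ and $\Gamma_t$ are volume preserving diffeomorphisms of $\R^{2k}$, and $F$ and $XF$ are globally Lipschitz. Since $n_0$ is large, the trajectories issued from $\supp b$ stay in the region where nothing has changed, for all the times that we use.

\subsection{Wave packets}
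For $\rho=(y,\eta)$ let
\[
\phi_\rho(w)=(\pi h)^{-k/4}e^{i\eta\cdot(w-y)/h-|w-y|^2/2h},\qquad d_h\rho=(2\pi h)^{-k}d\rho .
\]
The map $Wf(\rho)=\langle f,\phi_\rho\rangle$ is an isometry from $L^2(\R^k)$ into $L^2(d_h\rho)$, and $W^*U=\int U(\rho)\phi_\rho\,d_h\rho$. We have
\begin{equation}\label{gauss}
\langle\phi_\rho,\phi_{\rho'}\rangle=\exp\Big(-\frac{|\rho-\rho'|^2}{4h}-\frac{i(\eta+\eta')\cdot(y-y')}{2h}\Big).
\end{equation}
By Schur's test, the projector $\cP=WW^*$ satisfies
\begin{equation}\label{tail}
\|\one_E\cP\one_{E'}\|\lesssim e^{-L^2/8}\qquad\text{if }\dist(E,E')\ge Lh^{1/2}.
\end{equation}

\begin{lemma}\label{packets}
For small $r$ and all $U\in L^2(d_h\rho)$,
\[
\Big\|V_rW^*U-\int b(\rho)U(\rho)\phi_{\chi_r\rho}\,d_h\rho\Big\|\lesssim(|r|+h^{1/2})\|U\| .
\]
\end{lemma}

\begin{proof}
Let $\rho=(y^*,\eta^*)$ and $\chi_r\rho=(y,\eta)$. Insert the Fourier transform of $\phi_\rho$ in \eqref{Vr}, and expand $\Phi$ at $(y,\eta^*)$. With $w=y+h^{1/2}Y$ we obtain
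\begin{gather*}
V_r\phi_\rho(w)=e^{i\alpha/h}(\pi h)^{-k/4}e^{i\eta\cdot(w-y)/h}u(Y),\\
u(Y)=(2\pi)^{-k/2}\int e^{i(Y\cdot\Xi+rQ(Y,\Xi))}\,b(y+h^{1/2}Y,\eta^*+h^{1/2}\Xi)\,e^{-|\Xi|^2/2}\,d\Xi .
\end{gather*}
Here $\alpha=\Phi(r,y,\eta^*)-y^*\cdot\eta^*$, which vanishes for $\rho\in\supp b$ by Euler's identity. The function $-hQ$ is the second order Taylor remainder of $q$. Thus $Q$ and $\nabla Q$ vanish at the origin, and the higher derivatives of $Q$ are bounded.

Write $e^{irQ}=1+ir\int_0^1Qe^{i\tau rQ}d\tau$, and expand $b$ at $\rho$, recalling that $y-y^*=O(r)$. We get
\[
u=b(\rho)e^{-|Y|^2/2}+(|r|+h^{1/2})u_\rho ,
\]
where $u_\rho$ is bounded in the Schwartz space, uniformly in $\rho$, $r$, $h$. Indeed, for $|\Xi|\ge|Y|$ the decay in $Y$ comes from the Gaussian. For $|\Xi|\le2|Y|$ we have $|Y+\tau r\partial_\Xi Q|\ge|Y|/2$, and we integrate by parts.

The scalar product of the two packets with profiles $u_\rho$ and $u_{\rho'}$ is therefore
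\[
O\big((1+h^{-1/2}|\chi_r\rho-\chi_r\rho'|)^{-2k-1}\big).
\]
Since $\chi_r$ preserves volume, Schur's test concludes the proof.
\end{proof}

\begin{lemma}\label{overlap}
Let $\rho(t)$ and $\rho'(t)$ be trajectories, near $\supp b$, of time dependent Hamiltonians $p_0+e$ and $p_0+e'$ that are homogeneous of degree one. Put $D=|\rho-\rho'|$ and $\omega=\langle\phi_{\rho},\phi_{\rho'}\rangle$. Then, with $e$ evaluated at $\rho(t)$ and $e'$ at $\rho'(t)$,
\[
h\dot\omega=-i(e-e')\,\omega+O\big(D^2+D(|\nabla e|+|\nabla e'|)\big)\,e^{-D^2/4h}.
\]
\end{lemma}

\begin{proof}
We differentiate \eqref{gauss}. The derivative of $D^2$ is of the size of the error term. The derivative of $-\frac12(\eta+\eta')\cdot(y-y')$ is
\[
-(\eta\cdot\dot y-\eta'\cdot\dot y')+\tfrac12(\dot y+\dot y')\cdot(\eta-\eta')-\tfrac12(\dot\eta+\dot\eta')\cdot(y-y').
\]
By Euler's identity the first term is $-(p_0(\rho)-p_0(\rho'))-(e-e')$. By Hamilton's equations and Taylor's formula, the other two add up to $p_0(\rho)-p_0(\rho')$, with an error of the stated size.
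\end{proof}

\section{Proof of \eqref{main}}\label{s3}

We write $R=2^{-n}$, and we let $W$ and $\cP$ act on functions of time as well. For a bounded measurable $a(r,\rho)$ supported in $\{|r|\le2R\}\times\supp b$, set
\[
\cR_aU(t,\rho)=\frac1R\int a(r,\chi_r^{-1}\rho)\,U(t-r,\chi_r^{-1}\rho)\,dr .
\]
The Cauchy--Schwarz inequality gives, on $L^2(dt\,d_h\rho)$,
\begin{equation}\label{crude}
\|\cR_a\|^2\le4\|a\|_{L^\infty}\sup_\rho\frac1R\int|a(r,\rho)|\,dr .
\end{equation}
Let $a_n=R\,\vartheta(r/R)\,b(\rho)/(ir)$, $\cR_n=\cR_{a_n}$ and $\cK_n=WT_nW^*$. The operators $\cK_n$ are self-adjoint. By Lemmas \ref{param} and \ref{packets},
\begin{equation}\label{approx}
\|\cK_n-\cP\cR_n\|\lesssim2^{-n/2}+2^{n-n_1},\qquad\|\cK_n\|\lesssim1 .
\end{equation}

We attach two indices to each $\rho\in\R^{2k}$. Put
\[
\Theta_n(\rho)=h^{-1/2}R^{3/2}\sup_{|t|\le2R}|F(\Gamma_t\rho)|,
\]
so that $\Theta_{n+1}\le2^{-3/2}\Theta_n$. Let $\mu(\rho)$ be the least $n\ge n_0$ with $\Theta_n(\rho)\le1$. At scales below $2^{-\mu}$, a wave packet does not see the curvature of $\Sigma$. Let $\nu(\rho)$ be the least $n\ge n_0$ with
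\begin{equation}\label{defnu}
R\sup_{|t|\le R}|XF(\Gamma_t\rho)|\le|F(\rho)|+h^{1/2}R^{-3/2}.
\end{equation}
At scales below $2^{-\nu}$, the curvature is either invisible or almost constant. Both indices are finite and measurable.

\begin{proposition}\label{key}
We have
\begin{equation}\label{k1}
\Big\|\sum_{n=n_0}^{n_1}\cP\cR_n\one_{\{\mu\le n\}}\Big\|\lesssim1 .
\end{equation}
There is also a constant $j_0$ such that, for $j\ge j_0$ and $n_0+j\le n\le n_1$,
\begin{align}
\|\one_{\{\mu>n\}}\cP\cR_n\one_{\{\mu\le n-j\}}\|&\lesssim2^{-j},\label{k2}\\
\|\cP\cR_n\one_{\{\mu\ge n+j,\ \nu\le n-j\}}\|&\lesssim2^{-j/2},\label{k3}\\
\|\one_{\{\nu\ge n+j\}}\cP\cR_n\|&\lesssim N2^{-j/16}.\label{k4}
\end{align}
\end{proposition}

We begin by deducing \eqref{goal} from this proposition. By \eqref{approx} and \eqref{k1}, it is enough to bound the sum of the operators $\cK_n'=\cK_n\one_{\{\mu>n\}}$. Let $D_n(\rho)$ be the distance from $n$ to the set $\{n_0,n_1,\mu(\rho),\nu(\rho)\}$. We claim that, for $j\ge j_0$,
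\begin{equation}\label{twosided}
\|\cK'_n\one_{\{D_n\ge j\}}\|+\|\one_{\{D_n\ge j\}}\cK'_n\|\lesssim N2^{-j/16}.
\end{equation}
We may assume $n_0+j\le n\le n_1-j$, so the error in \eqref{approx} is $O(2^{-j/2})$. The set $\{D_n\ge j\}$ is covered by
\[
E_1=\{\mu\le n-j\},\qquad E_2=\{\mu\ge n+j,\ \nu\le n-j\},\qquad E_3=\{\nu\ge n+j\}.
\]
Since $\cK_n$ is self-adjoint, \eqref{k3} and \eqref{k4} bound both $\cK_n\one_E$ and $\one_E\cK_n$ for $E=E_2,E_3$. Moreover $\cK_n'\one_{E_1}=0$, and \eqref{k2} bounds the adjoint of $\one_{E_1}\cK_n'$. This proves \eqref{twosided}.

For an integer $J\ge j_0$, write
\[
\cK'_n=\one_{\{D_n<J\}}\cK'_n\one_{\{D_n<J\}}+\sum_{j\ge J}\Big(\one_{\{D_n\le j\}}\cK'_n\one_{\{D_n=j\}}+\one_{\{D_n=j\}}\cK'_n\one_{\{D_n<j\}}\Big).
\]
Each $\rho$ belongs to at most $4(2j+1)$ of the sets $\{D_n\le j\}$. By the Cauchy--Schwarz inequality, any operators $B_n$ therefore satisfy
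\[
\Big\|\sum_n\one_{\{D_n\le j\}}B_n\one_{\{D_n\le j\}}\Big\|\le4(2j+1)\sup_n\|B_n\| .
\]
Hence $\|\sum_n\cK_n'\|\lesssim J+N\sum_{j\ge J}j2^{-j/16}$. Taking for $J$ a large multiple of $\log(1+N)$, we obtain \eqref{goal}.

The rest of this section is the proof of Proposition \ref{key}.

\subsection{The scales at which $\Sigma$ is flat}
Let $\rho\in\supp b$, $\mu(\rho)\le n$ and $|r|\le2R$. By Lemma \ref{geo}(iv),
\begin{equation}\label{flat}
|\zeta_\rho(r)|\lesssim h^{1/2}R^{-1/2}\Theta_n(\rho),\qquad|\chi_r\rho-\Gamma_r\rho|\lesssim h^{1/2}R^{3/2}\Theta_n(\rho).
\end{equation}
Apply Lemma \ref{overlap} to the trajectories $\chi_r\rho$ and $\Gamma_r\rho$. It gives $|\dot\omega|\lesssim\Theta_n^2/R$, so $\|\phi_{\chi_r\rho}-\phi_{\Gamma_r\rho}\|\lesssim\Theta_n$. Taking the geometric mean with the bound that comes from \eqref{gauss}, we get
\begin{equation}\label{flatk}
|\langle\phi_{\chi_r\rho}-\phi_{\Gamma_r\rho},\phi_{\rho'}\rangle|\lesssim\Theta_n(\rho)^{1/2}e^{-|\rho'-\Gamma_r\rho|^2/16h}.
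\end{equation}

Let $\cR_n^0$ be defined like $\cR_n$, with $\Gamma_r$ in place of $\chi_r$. Denote by $\mathcal M$ the Hardy--Littlewood maximal operator, and by $\mathcal H$ the maximal truncated Hilbert transform, along the curves $r\mapsto(t+r,\Gamma_r\rho)$. The measure preserving map $(t,\rho)\mapsto(t,\Gamma_{-t}\rho)$ turns these curves into parallel lines. So $\mathcal M$ and $\mathcal H$ are bounded on $L^2$.

The adjoint of $\sum_n\cR_n^0\one_{\{\mu\le n\}}$ is pointwise dominated by $C(\mathcal H+\mathcal M)$, so this sum is bounded. By \eqref{flatk}, the sum $\sum_n\cP(\cR_n-\cR_n^0)\one_{\{\mu\le n\}}$ is pointwise dominated by a Gaussian convolution in $\rho$, of bounded norm, composed with
\[
U\longmapsto\sum_n\frac1R\int_{|r|\le2R}\big(\Theta_n^{1/2}\one_{\{\mu\le n\}}U\big)(t-r,\Gamma_{-r}\rho)\,dr .
\]
Since $\sum_{n\ge\mu(\rho)}\Theta_n(\rho)^{1/2}\lesssim1$, the adjoint of this operator is dominated by $C\mathcal M$. This proves \eqref{k1}.

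Next, let $\mu(\rho)\le n-j$. For $|r|\le2R$ we have $\Theta_n(\Gamma_r\rho)\le\Theta_{n-1}(\rho)\lesssim2^{-3j/2}$. The function $\Theta_n$ has Lipschitz constant $O(h^{-1/2}R^{3/2})$. So \eqref{flat} gives $\Theta_n(\chi_r\rho)\le\frac12$ if $j_0$ is large. Thus $\chi_r\rho$ is at distance $\gtrsim h^{1/2}R^{-3/2}$ from $\{\mu>n\}=\{\Theta_n>1\}$. As $R\le2^{-j}$, \eqref{k2} follows from \eqref{tail}.

\subsection{An estimate using oscillations}
The next lemma says that two packets interact only if they reach $\Sigma$ at almost the same angle. It requires no regularity of the amplitude in $\rho$. Let $I_R$ be one of the two intervals $\pm[R/2,2R]$.

\begin{lemma}\label{osc}
Let $R\le\varepsilon\ll1$. Let $a$ be supported in $I_R\times\supp b$, measurable, and $C^1$ in $r$, with $|a|\lesssim1$ and $|\partial_ra|\lesssim(\varepsilon R)^{-1}$. Suppose that, whenever $r\in\supp a(\cdot,\rho)$,
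\begin{equation}\label{hyp}
R\,|F(\chi_r\rho)|\lesssim|\zeta_\rho(r)|,\qquad|\zeta_\rho(r)|^2\gtrsim\varepsilon^{-3}h/R .
\end{equation}
Then $\|\cP\cR_a\|^2\lesssim\varepsilon+R^{-2}\sup_\rho|\Omega_\rho|$. Here $\Omega_\rho$ is the set of $(r,r')\in\supp a(\cdot,\rho)\times I_R$ such that
\begin{equation}\label{res}
\big|\,|\zeta(r',\chi_r\rho)|-|\zeta_\rho(r)|\,\big|\le C\varepsilon|\zeta_\rho(r)|,
\end{equation}
and $C$ depends only on the geometry and on the constants in the hypotheses.
\end{lemma}

\begin{proof}
Given $(s,\rho)$ and $(s',\rho')$, put $\rho(t)=\chi_{t-s}\rho$ and $\rho'(t)=\chi_{t-s'}\rho'$. Let $\zeta,e$ and $\zeta',e'$ be the values of $\zeta(r,\cdot)$ and $e_r$ along these two trajectories, and define $D$ and $\omega$ as in Lemma \ref{overlap}. The quadratic form $\|W^*\cR_aU\|^2$ has the kernel
\[
\mathcal L(s,\rho;s',\rho')=R^{-2}\int a(t-s,\rho)\,\overline{a(t-s',\rho')}\,\omega(t)\,dt .
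\]
On the support of the integrand, $e\approx|\zeta|^2$. By \eqref{ode} and \eqref{hyp} we also have $|\dot e|\lesssim e/R$. The same holds for $e'$. By Lemmas \ref{overlap} and \ref{geo}(i),
\begin{equation}\label{ibp}
h\dot\omega=-i(e-e')\omega+O\big(h+h^{1/2}R(e+e')^{1/2}\big)e^{-D^2/8h}.
\end{equation}

Let $\tau=(e-e')/(e+e')$, so that $|\dot\tau|\lesssim1/R$. Split the integral with a smooth cutoff $\beta(\tau/\varepsilon)$, where $\beta=1$ on $[-1,1]$ and $\supp\beta\subset[-2,2]$. The function $(1-\beta(\tau/\varepsilon))/(e-e')$ is $O(\varepsilon^{-1}(e+e')^{-1})$, and its derivative is $O(\varepsilon^{-2}R^{-1}(e+e')^{-1})$. In the part that carries $1-\beta$, we use \eqref{ibp} and integrate by parts once. This gains the factor
\[
\frac h{\varepsilon^2R(e+e')}+\frac{h^{1/2}R}{\varepsilon(e+e')^{1/2}}\lesssim\varepsilon .
\]
Therefore
\[
|\mathcal L|\lesssim R^{-2}\int\big(\varepsilon+\one_{\{|\tau|\le2\varepsilon\}}\big)e^{-D^2/8h}\,dt,
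\]
where $t$ runs over the intersection of the supports of the two amplitudes. This bound is symmetric. By Schur's test, it is enough to integrate it in $(s',\rho')$ with $(s,\rho)$ fixed.

For fixed $t$ and $s'$, the map $\rho'\mapsto\rho'(t)$ preserves volume, so $\int e^{-D^2/8h}d_h\rho'\lesssim1$. The term $\varepsilon$ and the region $D\ge h^{1/2}/R$ thus contribute $O(\varepsilon)$. Suppose now that $|\tau|\le2\varepsilon$ and $D\le h^{1/2}/R$. By \eqref{hyp} and \eqref{zsmall}, $h^{1/2}\lesssim\varepsilon R^{1/2}|\zeta|$, and hence $D\lesssim\varepsilon$. Since $e=(1+O(R^2))|\zeta|^2/2p_0$, it follows that $|\zeta'|=(1+O(\varepsilon))|\zeta|$. Also
\[
|\zeta'-\zeta(t-s',\rho(t))|\lesssim RD\lesssim\varepsilon|\zeta| .
\]
Hence $(t-s,t-s')\in\Omega_\rho$, and this region contributes $O(R^{-2}|\Omega_\rho|)$.
\end{proof}

\subsection{The scales at which the curvature is almost constant}
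We prove \eqref{k3}. Let $\varepsilon=2^{-j}$, so that $R\le\varepsilon$. Take $\rho\in\supp b$ with $\mu(\rho)\ge n+j$ and $\nu(\rho)\le n-j$. Condition \eqref{defnu} at the index $\nu(\rho)$ gives
\[
|F(\Gamma_t\rho)-F(\rho)|\le4\varepsilon\big(|F(\rho)|+h^{1/2}R^{-3/2}\big),\qquad|t|\le4R .
\]
Since $\Theta_n(\rho)\gtrsim\varepsilon^{-3/2}$, we deduce that $|F(\rho)|\gtrsim\varepsilon^{-3/2}h^{1/2}R^{-3/2}$ and that the right side is $O(\varepsilon|F(\rho)|)$. By Lemma \ref{geo}(iv),
\[
F(\Gamma_t\chi_r\rho)=F(\rho)+O(\varepsilon|F(\rho)|),\qquad|t|,|r|\le2R .
\]
By \eqref{pde}, the function $u\mapsto u\,\zeta(u,\Gamma_{u-r'}\chi_r\rho)$ has derivative $uF+O(|u\zeta|)$. Integrating from $0$ to $r'$, we find
\[
\zeta(r',\chi_r\rho)=\tfrac12r'F(\rho)+O(\varepsilon R|F(\rho)|),\qquad r,r'\in I_R .
\]
For $r'=r$ this gives \eqref{hyp}. It also shows that \eqref{res} forces $|r-r'|\lesssim\varepsilon R$. So $|\Omega_\rho|\lesssim\varepsilon R^2$. Lemma \ref{osc}, applied to $a_n\one_{E_2}$ for each sign of $r$, gives \eqref{k3}.

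\subsection{The scales at which the curvature varies}
We prove \eqref{k4}. This is the only place where \eqref{defN} is used. Let $K=2^{\lfloor j/4\rfloor}$ and $\ell=R/K$. Then $K$ is large and $K\le R^{-1/4}$. Take a smooth partition of unity $\sum_i\beta_0(r/\ell-i)=1$, with $\beta_0\ge0$ supported in $[-1,1]$. Put
\[
r_i=i\ell,\qquad J_i=[r_i-\ell,r_i+\ell],\qquad J_i^*=[r_i-2\ell,r_i+2\ell].
\]
We only consider the $O(K)$ indices for which $J_i$ meets $\{R/2\le|r|\le2R\}$.

Fix $\rho\in\supp b$, and set
\[
m(r)=|F(\chi_r\rho)|+|\zeta_\rho(r)|+h^{1/2},\qquad B_i=|F(\chi_{r_i}\rho)|+h^{1/2}\ell^{-3/2}.
\]
Call $i$ \emph{singular} if the inequality
\begin{equation}\label{reg}
|XF(\chi_r\rho)|\le\frac{m(r)}{100\,\ell}
\end{equation}
fails at some point of $J_i^*$. Otherwise, call $i$ \emph{straight} if $|\zeta_\rho(r_i)|\ge B_i$, and \emph{curved} if $|\zeta_\rho(r_i)|<B_i$. This classification is measurable in $\rho$. With the partition of unity, it splits $a_n$ into $a^{\rm si}+a^{\rm st}+a^{\rm cu}$.

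If $i$ is not singular, then \eqref{reg}, \eqref{ode} and Lemma \ref{geo}(i) show that, on $J_i^*$,
\[
\Big|\frac d{dr}F(\chi_r\rho)\Big|+|\dot\zeta_\rho|\le\frac{m}{50\,\ell},
\]
because $K$ is large. Hence, on $J_i^*$,
\begin{equation}\label{const}
m\le\tfrac{11}{10}m(r_i),\qquad|F(\chi_r\rho)-F(\chi_{r_i}\rho)|+|\zeta_\rho(r)-\zeta_\rho(r_i)|\le\tfrac1{20}m(r_i).
\end{equation}

\medskip\noindent\emph{Singular indices.}
By Lemma \ref{geo}(iii) and \eqref{defN}, inequality \eqref{reg} holds when $\dist(r,Z)\ge C_1N\ell$, for a large constant $C_1$. Here $Z$ is the set associated with the normal section below $r\mapsto\chi_r\rho$. So there are $O(N^2)$ singular indices for each $\rho$. By \eqref{crude},
\[
\|\cR_{a^{\rm si}}\|\lesssim NK^{-1/2}\lesssim N2^{-j/8}.
\]

\medskip\noindent\emph{Curved indices.}
Here $m(r_i)\le2B_i$. Let $r\in J_i$ and $|\rho'-\chi_r\rho|\le h^{1/2}/R$. For $|t|\le\ell$, Lemma \ref{geo}(i), \eqref{const} and Gronwall's lemma give
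\[
|\Gamma_t\rho'-\chi_{r+t}\rho|\lesssim h^{1/2}/R+\ell RB_i\lesssim R^{1/2}B_i .
\]
Since $F$ and $XF$ are Lipschitz and $R$ is small, \eqref{reg} and \eqref{const} imply
\[
\ell\sup_{|t|\le\ell}|XF(\Gamma_t\rho')|\le\tfrac1{10}B_i,\qquad|F(\rho')|+h^{1/2}\ell^{-3/2}\ge\tfrac12B_i .
\]
So \eqref{defnu} holds for $\rho'$ at the scale $\ell$, and $\nu(\rho')\le n+\lfloor j/4\rfloor<n+j$. Therefore $\cR_{a^{\rm cu}}U$ vanishes within distance $h^{1/2}/R$ of $\{\nu\ge n+j\}$. By \eqref{tail},
\[
\|\one_{\{\nu\ge n+j\}}\cP\cR_{a^{\rm cu}}\|\lesssim R\le2^{-j}.
\]

\medskip\noindent\emph{Straight indices.}
Here $m(r_i)\le2|\zeta_\rho(r_i)|$. So \eqref{const} gives, on $J_i$,
\[
|F(\chi_r\rho)|\lesssim|\zeta_\rho(r)|,\qquad|\zeta_\rho(r)|^2\gtrsim h\ell^{-3}\ge hR^{-3}.
\]
Since $|\partial_ra^{\rm st}|\lesssim K/R$, Lemma \ref{osc} applies with $\varepsilon=R^{1/2}$, for each sign of $r$. It remains to measure $\Omega_\rho$.

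Fix a straight index $i$ and the difference $v=r'-r$. On the interval of those $r\in J_i\cap I_R$ with $r+v\in I_R$, consider
\[
Y_1(r)=r\,\zeta_\rho(r),\qquad Y_2(r)=(r+v)\,\zeta(r+v,\chi_r\rho).
\]
By Lemma \ref{geo}(i),(ii) and the bound $|F|\lesssim|\zeta_\rho|$, we have $|\dot Y_1|\lesssim|Y_1|$ and $|\dot Y_2|\lesssim|Y_1|+|Y_2|$. At a point where \eqref{res} holds, $|Y_2|/|Y_1|=1+v/r+O(\varepsilon)$. If there is such a point, then $|Y_2|/|Y_1|$ varies by $O(\ell)=O(\varepsilon)$ on the whole interval. Two such points $r,\tilde r$ therefore satisfy $|v/r-v/\tilde r|\lesssim\varepsilon$. Thus the set of these points has measure
\[
\lesssim\min\big(\ell,\varepsilon R^2/|v|\big)\le\big(\ell\varepsilon R^2/|v|\big)^{1/2}.
\]
Integrating over $|v|\le2R$ and summing over $i$, we obtain
\[
|\Omega_\rho|\lesssim(K\varepsilon)^{1/2}R^2\le R^{1/8}R^2 .
\]
So $\|\cP\cR_{a^{\rm st}}\|\lesssim R^{1/16}\le2^{-j/16}$.

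The three estimates together give \eqref{k4}. Proposition \ref{key} and \eqref{main} are proved.\qed

\section{Proof of \eqref{logfree} and \eqref{DC}}\label{s4}

We have to estimate $N(\lambda)$, and we are free to decrease $r_0$. Cover the unit tangent bundle of $\Sigma$ by finitely many small coordinate boxes, and choose an orthonormal frame of the normal bundle near each of them. Let $f(r)$ be a component of $\kappa$ in this frame; it depends also on $(x,v)$. The normal connection only adds terms $O(|\kappa|)$ to the derivative. So it is enough to find, for each component, a set $Z$ of at most $N'$ points such that
\begin{equation}\label{comp}
\dist(r,Z)\,|\dot f(r)|\le N'\big(|f(r)|+\lambda^{-1/2}\big).
\end{equation}
Indeed, the union of the two sets and of $\{0\}$ then shows that $N(\lambda)\lesssim N'$. We shall use the elementary inequality
\begin{equation}\label{poly}
\dist(r,Z)\,|\dot Q(r)|\le(\deg Q)\,|Q(r)|,
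\end{equation}
valid for a nonzero polynomial $Q$ when $Z$ contains the real parts of its roots.

\subsection{Submanifolds of finite type}
Suppose that $\kappa$ vanishes to infinite order at $r=0$ for some $(x,v)$. By Lemma \ref{geo}(ii),(iii), $\frac d{dr}(r\zeta_\rho)=O(|r\kappa|+|r\zeta_\rho|)$, so $\zeta_\rho$ vanishes to infinite order. By \eqref{zstar}, so does $\zeta^*$. Then \eqref{chord} shows that the normal section agrees to infinite order with the geodesic $\exp_x(rv)$. This is excluded when $\Sigma$ has finite type.

For a given $(x,v)$, we can therefore rotate the frame so that neither component of $\kappa$ is flat at $r=0$. By the Malgrange preparation theorem \cite[Theorem 7.5.5]{Ho}, near $(x,v,0)$ each component is the product of a smooth nonvanishing function and a monic polynomial in $r$ of fixed degree, with coefficients smooth in $(x,v)$. By \eqref{poly} and compactness, \eqref{comp} holds with a constant $N'$ once $r_0$ is small. So \eqref{main} gives \eqref{logfree}.

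For the statement on generic embeddings, write $\Sigma$ as a graph $z=G(y)$ in a fixed chart of $M$. Consider the geodesic $(y(r),z(r))$ tangent to $\Sigma$ at $x$ in the direction $v$. The condition $z(r)-G(y(r))=O(r^{k+2})$ prescribes the vectors $G^{(i)}(y)(v,\dots,v)\in\R^2$, $2\le i\le k+1$, each in terms of derivatives of lower order. These are $2k$ independent equations, while $(x,v)$ ranges over a compact manifold of dimension $2k-1$. By Thom's transversality theorem, the embeddings for which they have no solution form a dense set. This set is open by compactness, and its elements have finite type. Theorem \ref{th2} is proved.\qed

\subsection{Denjoy--Carleman classes}
The class $C^A$ contains the analytic functions. It is stable under products, derivatives, division by a coordinate, composition, implicit functions and flows of vector fields; see \cite{Ko79,Ko80,RS}. In normal coordinates at $x$, write $\Sigma$ as the graph of $G_x:T_x\Sigma\to(T_x\Sigma)^\perp$. The normal section is $u\mapsto uv+G_x(uv)$, and $r=u(1+|G_x(uv)/u|^2)^{1/2}$. So, in a frame of class $C^A$, the function $f$ is of class $C^A$ jointly in $(x,v,r)$. In particular $|f^{(q)}|\le C_0^{q+1}A_q$, uniformly in $(x,v)$.

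Choose $q$ realizing the minimum in $L_A(\lambda)$, and put $B=e^{L_A(\lambda)}=(\lambda A_q)^{1/q}$. Since $A_q\ge q!$, we have $q\le eB$. Cut $[-r_0,r_0]$ into $O(B)$ intervals of length $\ell\le(C_0B)^{-1}$. On each of them, a Taylor polynomial $Q$ of $f$, of degree less than $q$, satisfies
\[
|f-Q|+\ell\,|\dot f-\dot Q|\le2C_0^{q+1}A_q\ell^q\le2C_0/\lambda .
\]
Let $Z$ consist of the endpoints of the intervals and of the real parts of the roots of the nonzero polynomials $Q$. It has $O(B^2)$ points. By \eqref{poly}, $\dist(r,Z)|\dot f|\lesssim q(|f|+\lambda^{-1})$. Thus
\begin{equation}\label{NL}
N(\lambda)\lesssim e^{2L_A(\lambda)},
\end{equation}
and \eqref{main} gives \eqref{DC}. For data that are only smooth, the same argument with a fixed $q$ gives $N(\lambda)\le C_q\lambda^{1/q}$, as stated in the introduction.

\subsection{Quasianalytic classes}
We use two known results. First, if $C^A$ is quasianalytic, the restrictions of $C^A$ functions to compact boxes generate a polynomially bounded o-minimal structure \cite{RSW}. Second, the preparation theorem \cite[Theorem 2.1]{DS} holds in such a structure. It states that, for definable functions $f_1,f_2$ of $(w,r)\in\R^m\times\R$, there is a finite cover of $\R^{m+1}$ by definable sets $E$ on each of which
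\[
f_i(w,r)=a_i(w)\,|r-\theta(w)|^{s_i}\,u_i(w,r),\qquad|u_i-1|<\tfrac12,\qquad i=1,2 .
\]
The real exponents $s_i$ and the functions $a_i,\theta,u_i$ depend on $E$, and the graph of $\theta$ does not meet $E$.

Apply this to $f$ and $\dot f$, extended by zero outside a box, with $w=(x,v)$. Let $Z$ consist of $\pm r_0$, the values $\theta(w)$, and the boundary points of the fibers $\{r:(w,r)\in E\}$. By o-minimality, the cardinality of $Z$ is bounded independently of $w$. Let $|r|<r_0$ and $\delta=\dist(r,Z)>0$. The interval $[r,r+\delta/2]$ lies in one fiber, and $|\cdot-\theta(w)|$ changes by a bounded factor on it. So on this interval each of $f$ and $\dot f$ has constant sign and is comparable to its value at $r$. Hence
\[
\delta\,|\dot f(r)|\lesssim|f(r+\delta/2)-f(r)|\lesssim|f(r)| .
\]
Thus $N(\lambda)$ is bounded, and \eqref{logfree} follows.\qed

\section{Sharpness of \eqref{main} and \eqref{DC} on spheres}\label{s5}

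Assume now that $\sum A_q/A_{q+1}<\infty$. Since $A_q\ge1$, we have
\begin{equation}\label{power}
\alpha L_A(\lambda)\le L_A(\lambda^\alpha)\le L_A(\lambda),\qquad0<\alpha\le1 .
\end{equation}

\subsection{A curve on the three dimensional sphere}
Choose closed intervals $I_j\subset(0,1)$ of length $4\pi2^{-m_j}$, with integers $m_j\to\infty$, that have pairwise disjoint neighborhoods in $(0,1)$. There are cutoffs $\beta_j$, supported in these neighborhoods and equal to $1$ on $I_j$, such that
\[
|\beta_j^{(q)}|\le B_j2^qA_q,\qquad q\ge0,
\]
for some constants $B_j$. To get them, convolve an indicator function with the function given by \cite[Theorem 1.3.5]{Ho} for the sequence $\min(\varepsilon,A_q/A_{q+1})$, whose sum tends to $0$ with $\varepsilon$.

Next choose increasing integers $l_j$ so large that
\[
l_j^{1/4}\ge2^jB_j,\qquad L_j:=\big\lfloor L_A(l_j^{1/4})/\log2\big\rfloor\ge2m_j .
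\]
By \eqref{power}, $L_j\approx L_A(l_j)$. Set
\[
\psi_j(t)=c_0\sum_{m=m_j}^{L_j}2^{-m/2}\cos(2^mt),\qquad\theta=\sum_jl_j^{-1/2}\beta_j\psi_j .
\]
If the absolute constant $c_0$ is small, then
\begin{equation}\label{psi}
|\psi_j|\le1,\qquad|\psi_j(t)-\psi_j(s)|^2\le|t-s|,\qquad|\psi_j^{(q)}|\le2^{qL_j}\le l_j^{1/4}A_q .
\end{equation}
Log-convexity gives $A_iA_{q-i}\le A_q$. So Leibniz' formula yields $|\theta^{(q)}|\le3^qA_q$ for all $q\ge0$. Extend $\theta$ with period $2\pi$. Then
\[
\gamma(t)=\big(\cos\theta(t)\cos t,\ \cos\theta(t)\sin t,\ \sin\theta(t),\ 0\big)
\]
is a closed embedded regular curve of class $C^A$ in $\Sp^3$.

\begin{lemma}\label{lower}
For large $j$ there is a nonzero spherical harmonic $u_j$ of degree $l_j-1$ on $\Sp^3$ such that $\|u_j\|_{L^2(\gamma)}^2\gtrsim l_jL_A(l_j)\|u_j\|_{L^2(\Sp^3)}^2$.
\end{lemma}

\begin{proof}
We write $l,I,\psi$ for $l_j,I_j,\psi_j$. The projector on the harmonics of degree $l-1$ has the kernel
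\[
\Pi(x,x')=\frac l{2\pi^2}\,\frac{\sin l\delta}{\sin\delta},\qquad\delta=\dist(x,x').
\]
Let $u(x)=\int_I\Pi(x,\gamma(s))e^{ils}\,ds$ and $Q=\|u\|^2_{L^2(\Sp^3)}$. Then $Q=\int_Iu(\gamma(t))e^{-ilt}\,dt$. By the Cauchy--Schwarz inequality, $\|u\|^2_{L^2(\gamma)}\gtrsim Q^2/|I|$. So it is enough to prove that $Q\gtrsim l\,|I|\,L_j$. With $r=|t-s|$ and $\delta=\dist(\gamma(t),\gamma(s))$,
\begin{equation}\label{Q}
Q=\frac l{4\pi^2}\iint_{I\times I}\frac{\sin l(\delta-r)+\sin l(\delta+r)}{\sin\delta}\,ds\,dt .
\end{equation}

Fix $s$ and the sign of $t-s$. Since $\gamma$ is a smooth regular curve, $\delta$ is a smooth function of the small variable $r\ge0$, with derivative bounded below, uniformly in $s$. In the variable $w=\delta+r$, the integral in $t$ of the second term of \eqref{Q} becomes $\int_0^{w_0}a(w)\sin(lw)\,dw/w$, with $a$ bounded in $C^1$. This is $O(1)$. So the second term contributes $O(l|I|)$ to $Q$.

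For the first term we use the spherical identity
\[
\sin\frac{\delta+r}2\,\sin\frac{\delta-r}2=\sin^2\frac{\theta(t)-\theta(s)}2-\big(1-\cos\theta(t)\cos\theta(s)\big)\sin^2\frac r2 .
\]
On $I$ we have $\theta=l^{-1/2}\psi$, so $|\theta|\le l^{-1/2}$ and $|\dot\theta|\lesssim l^{-1/4}$. Hence, uniformly on $I\times I$ as $j\to\infty$, $\delta=(1+o(1))r$ and
\[
l(\delta-r)=(1+o(1))\frac{|\psi(t)-\psi(s)|^2}{2r}+O(r).
\]
By \eqref{psi}, the first term on the right lies between $0$ and $\frac12+o(1)$. Therefore
\[
\frac{\sin l(\delta-r)}{\sin\delta}\ge\frac{|\psi(t)-\psi(s)|^2}{5r^2}-C .
\]
The left half $I^-$ of $I$ is a common period of the terms of $\psi$. By orthogonality,
\[
\int_0^{|I|/2}\!\!\int_{I^-}\frac{|\psi(s+r)-\psi(s)|^2}{r^2}\,ds\,dr=c_0^2|I|\sum_{m=m_j}^{L_j}2^{-m}\int_0^{|I|/2}\frac{\sin^2(2^{m-1}r)}{r^2}\,dr\gtrsim|I|(L_j-m_j).
\]
Thus $Q\ge l|I|(cL_j-C)$ with $c>0$, which proves the lemma.
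\end{proof}

\subsection{Spheres of higher dimension}
Let $d\ge4$, and write the points of $\Sp^d$ as $(x,w)\in\R^4\times\R^{d-3}$. Take $\beta\in C^A(\R^{d-3})$ with values in $[0,1]$, equal to $1$ for $|w|\le\frac12$ and to $0$ for $|w|\ge\frac34$. Let $\gamma_w$ be the curve obtained from $\gamma$ by replacing $\theta$ with $\beta(w)\theta$. Set
\[
\Sigma=\big\{\big((1-|w|^2)^{1/2}\gamma_w(t),\,w\big):\ t\in\R,\ |w|\le1\big\}.
\]
For $|w|\ge\frac34$ this set coincides with the great sphere $\{x_3=x_4=0\}$. So it is a closed embedded submanifold of codimension two and of class $C^A$.

Extend $u_j$ to a homogeneous harmonic polynomial in $x$. As a function of $(x,w)$ it is still homogeneous and harmonic. It therefore defines an eigenfunction on $\Sp^d$, with $\lambda_j^2=(l_j-1)(l_j+d-2)$. By homogeneity,
\begin{align*}
\|u_j\|^2_{L^2(\Sp^d)}&=\|u_j\|^2_{L^2(\Sp^3)}\int_{|w|\le1}(1-|w|^2)^{l_j}\,dw,\\
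\|u_j\|^2_{L^2(\Sigma)}&\gtrsim\|u_j\|^2_{L^2(\gamma)}\int_{|w|\le1/2}(1-|w|^2)^{l_j-1}\,dw .
\end{align*}
Both integrals are comparable to $l_j^{-(d-3)/2}$. For $d=3$ we simply take $\Sigma=\gamma$. In all cases, Lemma \ref{lower} and \eqref{power} give
\[
\|u_j\|^2_{L^2(\Sigma)}\gtrsim\lambda_jL_A(\lambda_j)\|u_j\|^2_{L^2(\Sp^d)}.
\]
This completes the proof of Theorem \ref{th3}. Combining this bound with \eqref{main} and \eqref{NL}, we find $\log(1+N(\lambda_j))\approx L_A(\lambda_j)\to\infty$. So the same eigenfunctions saturate \eqref{main}, and the proof of Theorem \ref{th1} is complete as well.\qed

\end{document}
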